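\documentclass[11pt,letterpaper]{scrartcl}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PRE}{\mathrm{OPT}_{\mathrm{pre}}}

\title{A 13/4-Approximation for the $k$-Delivery Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $k$-delivery traveling salesman problem, a vehicle of capacity $k$ has to move identical items from pickup points to delivery points along a shortest possible route. The problem contains unit-demand capacitated vehicle routing, where all items start at the same place.

We lower the best known approximation factor from $5$, obtained by Charikar, Khuller and Raghavachari in 1998, to $\frac{13}{4}$. Given a $\beta$-approximate traveling salesman tour, the factor is $1+\frac32\beta$, which yields $\frac52+\epsilon$ in the Euclidean plane. Our vehicle never stores an item on the way, but the guarantee holds against routes that may do so. We also show that such storage saves at most a factor of $\frac94$, where the previous bound was $4$, and that the saving can be arbitrarily close to $\frac32$.

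We adapt the split-and-reconnect analysis of Foos, Held and Spitzley for cost-distance Steiner trees. The tour is split wherever the vehicle runs full or empty, and the pieces are reconnected by a minimum-cost flow. As pieces can be reversed, they form a single route that traverses each of them only once.
\end{abstract}

\section{Introduction}

Identical goods often have to be redistributed by one vehicle of limited size. Examples are a truck that rebalances the stations of a bike sharing system \cite{Benchimol11} and a robot arm that places parts \cite{CM99}. The standard model for this task is the \textsc{$k$-Delivery TSP}.

An instance $(M,c,r,T^+,T^-,k)$ consists of a metric space $(M,c)$, a root $r\in M$, disjoint sets $T^+,T^-\subseteq M\setminus\{r\}$ of $n\ge1$ \textbf{pickup points} and $n$ \textbf{delivery points}, and an integer capacity $k\ge 1$. Distinct points may have distance zero, so several of them can share a position. The elements of $T:=T^+\cup T^-$ are the \textbf{terminals}. We set $b(v):=1$ on $T^+$, $b(v):=-1$ on $T^-$, and $b(v):=0$ elsewhere. A \textbf{route} is an ordering $t_1,\dots,t_{2n}$ of $T$ with
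\begin{equation}\label{eq:feasible}
  0\le \sum_{j=1}^{i} b(t_j)\le k\qquad (i=1,\dots,2n).
\end{equation}
We look for a route of minimum \textbf{cost}
\[
  c(r,t_1)+\sum_{i=1}^{2n-1}c(t_i,t_{i+1})+c(t_{2n},r),
\]
and denote this minimum by $\OPT$. There are only $n$ items, so we assume $k\le n$.

A \textbf{preemptive route} is a closed walk in $M$ on which the vehicle may also put items down at any point and collect them later. It starts empty at $r$ and never carries more than $k$ items. Initially there is one item at each pickup point, and finally there is one at each delivery point. Let $\PRE$ be the infimum of the lengths of preemptive routes, and let $C_{TSP}$ be the length of a shortest tour through $T\cup\{r\}$. Then
\begin{equation}\label{eq:lower_bound}
  C_{TSP}\le \PRE\le \OPT .
\end{equation}
In the variant with a \textbf{free start}, the solution may choose the position of $r$. This variant reduces to ours by trying the position of every pickup point.

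The first constant approximation factor for the \textsc{$k$-Delivery TSP} was $9.5$, due to Chalasani and Motwani \cite{CM99}. They also obtained the factor $2$ for $k=1$ and for unbounded capacity. Anily and Bramel \cite{AB99} achieved $7-\frac3k$, as well as a second bound that grows logarithmically in $k$ and is better for small $k$. Charikar, Khuller and Raghavachari \cite{CKR01} computed a route of cost at most $5\cdot\PRE$ and proved that preemption saves at most a factor of $4$. Their algorithm cuts a tour according to the running surplus of pickups over deliveries, and matches pieces of positive surplus with pieces of negative surplus. To our knowledge, neither of their two bounds has been improved for general metrics and arbitrary $k$.

If all pickup points lie at the root, we obtain \textit{capacitated vehicle routing} with unit demands. There, tour partitioning turns a $\beta$-approximate tour into a $(1+\beta)$-approximate solution \cite{HR85,AG90}. Blauth, Traub and Vygen \cite{BTV23} improved this slightly, and Zhao and Xiao \cite{ZX26} recently reached the factor $2$. In this special case, every piece of a tour can be connected to the root independently of the other pieces.

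The same is true for the \textit{uniform cost-distance Steiner tree problem}. Khazraei and Held \cite{KH21} split a short Steiner tree and reconnect each component to the root through a port, which they analyze by choosing it at random. Foos, Held and Spitzley \cite{FHS23} let the reconnection cost guide the splitting and thereby halve the surcharge on the edges of the initial tree. We carry this kind of analysis over to pieces that have to be connected to each other.

\subsection{Our contribution}

We show that the factor $5$ can be beaten by a wide margin.

\begin{theorem}\label{thm:main}
Let $\beta\ge1$, and suppose that a $\beta$-approximate traveling salesman tour for $T\cup\{r\}$ can be computed in time $\Lambda$. Then a route of cost at most
\[
  \left(1+\frac32\,\beta\right)\PRE
\]
can be computed in time $\mathcal O(\Lambda+n^3)$.
\end{theorem}

With $\beta=\frac32$ \cite{Christofides76,Serdyukov78}, this is a deterministic $\frac{13}{4}$-approximation algorithm for the \textsc{$k$-Delivery TSP}. Even a doubled minimum spanning tree gives the factor $4$. In Euclidean spaces of fixed dimension, the approximation scheme in \cite{Arora98} gives $\frac52+\epsilon$. The improvement concerns arbitrary capacities. We do not claim one for very small fixed $k$ or for unbounded capacity.

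Our second result narrows down the value of preemption.

\begin{theorem}\label{thm:gap}
Over all instances with $\PRE>0$,
\[
  \frac32\ \le\ \sup\frac{\OPT}{\PRE}\ \le\ \frac94 .
\]
With a free start, the supremum lies between $\frac32$ and $2$.
\end{theorem}

Cutting a tour by its running surplus and matching the pieces goes back to \cite{CKR01}, and averaging over shifted cuts to \cite{HR85,AG90}. The main new step is the reconnection. We show that the pieces and \emph{any} integral flow that balances their ends can be assembled into one route that uses each piece and each flow arc once. We also show that this flow can be led through the root without weakening the cost bound, so that the vehicle can start empty.

Section~\ref{sec:gap} contains the instances for the lower bound in Theorem~\ref{thm:gap}. In Section~\ref{sec:strategy}, we recall the strategy of \cite{FHS23} and two basic facts about routes. The algorithm is developed in Section~\ref{sec:improvement}. Both theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:tight} examines how tight the analysis is. Section~\ref{sec:conclusion} lists what remains open.

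\section{Optimality Gap of the Preemptive Lower Bound}
\label{sec:gap}

We begin with instances on which preemption helps. They are even instances of capacitated vehicle routing.

\begin{theorem}\label{thm:example}
For every $m\ge2$, there is an instance with $\PRE\le 4m-2$ and $\OPT\ge 6m-4$. Both inequalities also hold with a free start.
\end{theorem}

\begin{proof}
Consider the graph with vertices $r,h,a_1,\dots,a_{2m},s_2,\dots,s_m$. Each $a_i$ is joined to $r$ and to $h$ by edges of length $\frac12$. Each $s_j$ is joined to $h$ by an edge of length $1$. We use the shortest path metric and $k:=2m$. We place $mk$ pickup points at $r$, one delivery point at each $a_i$, and $k$ delivery points at each $s_j$.

A preemptive route can make $m$ trips. Trip $j$ leaves $r$ with $k$ items, goes to $h$ via $a_{2j-1}$, and returns via $a_{2j}$. It delivers one item at each of these two vertices. The first trip stores its other $k-2=2(m-1)$ items at $h$. Trip $j\ge2$ reaches $h$ with $k-1$ items, takes one from the store, and delivers $k$ items at $s_j$. Back at $h$, it takes another item for $a_{2j}$. The total length is $2m+2(m-1)$.

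Now consider any route. It begins with a pickup at the position of $r$, so a free start does not help. Expand it into a closed walk in the graph, and divide this walk into trips at its visits to $r$. Every trip delivers at most $k$ items.

If $s_j$ receives all its items during one visit, the corresponding trip has length at least $4$ and delivers nothing else. Set these trips aside. The remaining trips visit every other $s_j$ at least twice, and hence traverse its edge at least four times. They also visit each $a_i$, which takes length at least $1$ on the edges incident to $a_i$. All these edge sets are disjoint, so the route costs at least $4(m-1)+2m$.
\end{proof}

\section{The split-and-reconnect strategy}
\label{sec:strategy}

Let a Steiner tree of length $C$ be given, and let $D$ be the sum of the weighted root-terminal distances. For a parameter $\mu>0$, Foos, Held and Spitzley \cite{FHS23} split and reconnect the tree at a total cost of at most
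\[
  \left(1+\frac\mu2\right)C+\left(1+\frac1\mu\right)D .
\]
Their analysis has two parts. First, a terminal becomes the port of its component with probability proportional to its weight, so the new connections can be charged to $D$. Second, the weight has to be moved to the ports along the old edges. They account for the \emph{expected} amount that crosses each edge and choose the split by the resulting cost. This gives the surcharge $\frac\mu2C$ instead of $\mu C$.

We follow this plan with a tour in place of the tree. Every terminal will be a port with probability $\frac1k$. The connections between ports are charged to a flow derived from a preemptive route, plus a correction that moves supply and demand along the tour to the ports. The correction can cost almost the full tour length for a single split, but at most half of it on average. The cutting criterion of \cite{FHS23} itself does not apply, since the loads of our pieces have to fit together exactly. All statements that we need are proved below, apart from standard facts on network flows.

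A \textbf{flow} $z$ assigns non-negative values to finitely many arcs $(u,v)$ with $u,v\in M$ and $u\ne v$. Its cost is $c(z):=\sum z(u,v)\,c(u,v)$. For $Y\subseteq M$, we write $z^{\mathrm{out}}(Y)$ and $z^{\mathrm{in}}(Y)$ for the total flow leaving and entering $Y$, and we set $\partial z(v):=z^{\mathrm{out}}(\{v\})-z^{\mathrm{in}}(\{v\})$. Sending a negative amount along $(u,v)$ means sending its absolute value along $(v,u)$. We call $z$ \textbf{spanning} if
\[
  z^{\mathrm{out}}(Y)+z^{\mathrm{in}}(Y)\ge2
  \qquad\text{for all $Y\subseteq M$ with $r\in Y$ and $T\not\subseteq Y$.}
\]
Flows are added arc by arc, without cancelling opposite arcs. Thus, a spanning flow stays spanning when we add another flow.

\subsection{Two basic facts about routes}

Let $W$ be a preemptive route of length $c(W)$, and let $q_a\in[0,k]$ be the load on its step $a$. Counting the items that leave and enter a point gives
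\begin{equation}\label{eq:conservation}
  \sum_{a\text{ leaves }v}q_a-\sum_{a\text{ enters }v}q_a=b(v)\qquad(v\in M).
\end{equation}
The first fact is a version of the transportation lower bound used in \cite{AB99,CKR01}. We state it so that it also records the connectivity of $W$.

\begin{lemma}\label{lem:flow}
For every preemptive route $W$, there is a spanning flow $z_W$ with $\partial z_W=\frac2k\,b$ and $c(z_W)=c(W)$.
\end{lemma}

\begin{proof}
For each step $a=(u,v)$, send $\frac{q_a}{k}$ along $(u,v)$ and $1-\frac{q_a}{k}$ along $(v,u)$. The two amounts sum to $1$, so the cost is $c(W)$. The closed walk $W$ visits $r$ and all terminals. Hence it crosses each of the required cuts at least twice, and the flow is spanning.

The net amount in the direction of $a$ is $\frac2kq_a-1$. A constant amount along a closed walk does not contribute to $\partial z_W$, so (\ref{eq:conservation}) yields $\partial z_W=\frac2kb$.
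\end{proof}

The second fact is a symmetry between items and free space. It is known from the one-commodity pickup-and-delivery TSP, where the feasibility of a tour does not depend on its orientation \cite{HS04}.

\begin{lemma}\label{lem:reverse}
Suppose that the vehicle can serve the terminals $y_1,\dots,y_s$ in this order with initial load $\lambda$, final load $\lambda'$, and all loads in $[0,k]$. Then it can serve $y_s,\dots,y_1$ with initial load $k-\lambda'$, final load $k-\lambda$, and all loads in $[0,k]$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_0,\dots,\lambda_s=\lambda'$ be the loads, so that $\lambda_j-\lambda_{j-1}=b(y_j)$. The numbers $k-\lambda_s,\dots,k-\lambda_0$ lie in $[0,k]$ and satisfy $(k-\lambda_{j-1})-(k-\lambda_j)=b(y_j)$.
\end{proof}

\section{Improving the approximation ratio}
\label{sec:improvement}

Imagine that the vehicle follows a tour. Whenever it becomes full, we replace it by an empty vehicle. Whenever it has nothing to deliver, we replace it by a full one. Two such events of opposite type can help each other: the full vehicle drives to the place where it is needed, and the empty one drives the other way. In general, these exchanges produce many closed walks. Where two of them meet, one may be full and the other empty, so they cannot simply be concatenated. By Lemma~\ref{lem:reverse}, however, the loads agree once we reverse one of the two walks.

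Algorithm~\ref{alg:main} is built on this observation. Its terms are defined in Sections~\ref{sec:split} and~\ref{sec:reconnect}.

\begin{algorithm}[tb]
\textbf{Step 1 (initial tour):}

Compute a $\beta$-approximate tour $r=v_0,v_1,\dots,v_{2n},v_{2n+1}=r$ for $T\cup\{r\}$.

\BlankLine
\textbf{Step 2 (split into pieces):}

For each offset $\theta\in\{0,\dots,k-1\}$, compute the numbers (\ref{eq:loads}) and the ports, and split the tour at the ports.

\BlankLine
\textbf{Step 3 (reconnect pieces):}

For each offset $\theta$ with ports, compute a cheapest connector and assemble a route $R_\theta$ as in Lemma~\ref{lem:assemble}. For each offset without ports, let $R_\theta$ be the route from Lemma~\ref{lem:no-ports}.

Return a cheapest one of the routes $R_0,\dots,R_{k-1}$.
\caption{$(1+\frac32\beta)$-approximation algorithm for the \textsc{$k$-Delivery TSP}.}
\label{alg:main}
\end{algorithm}

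\subsection{Splitting the tour}
\label{sec:split}

Let $r=v_0,v_1,\dots,v_{2n},v_{2n+1}=r$ be any tour through $T\cup\{r\}$, and let $C$ be its length. For $0\le i\le 2n$, let $e_i:=(v_i,v_{i+1})$, and let $x_i:=\sum_{j=1}^i b(v_j)$ be the running surplus. Given an \textbf{offset} $\theta\in\{0,\dots,k-1\}$, we assign to $e_i$ the load
\begin{equation}\label{eq:loads}
  \ell_i:=(x_i+\theta)\bmod k\ \in\{0,\dots,k-1\}.
\end{equation}
In particular, $\ell_0=\ell_{2n}=\theta$. The \textbf{ports} are the terminals where this number wraps around:
\[
  X^+:=\{v_i\in T^+:\ \ell_{i-1}=k-1\},\qquad
  X^-:=\{v_i\in T^-:\ \ell_{i-1}=0\},\qquad X:=X^+\cup X^-.
\]
Every terminal is a port for exactly one offset. Let $\sigma$ be $1$ on $X^+$, $-1$ on $X^-$, and $0$ on the rest of $M$. Then
\begin{equation}\label{eq:wrap}
  \ell_i-\ell_{i-1}=b(v_i)-k\,\sigma(v_i)\qquad(i=1,\dots,2n).
\end{equation}
Summing over $i$ shows $|X^+|=|X^-|$. We first settle the case without ports.

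\begin{lemma}\label{lem:no-ports}
If $X=\emptyset$, then a cyclic shift of $v_1,\dots,v_{2n}$ is a route. It costs at most $C+\PRE$, and at most $C$ with a free start.
\end{lemma}

\begin{proof}
By (\ref{eq:wrap}), we have $x_j+\theta=\ell_j\in[0,k-1]$ for all $j$. Choose $i\in\{0,\dots,2n-1\}$ with $x_i$ minimum. As $x_{2n}=x_0=0$, every prefix sum of $v_{i+1},\dots,v_{2n},v_1,\dots,v_i$ has the form $x_j-x_i$ and lies in $[0,k-1]$. The cycle through $T$ in this order has length at most $C$. Going from $r$ to $v_{i+1}$ and back adds at most $2c(r,v_{i+1})\le C_{TSP}\le\PRE$.
\end{proof}

Now let $X\neq\emptyset$, so $|X|\ge2$. A \textbf{piece} is the part of the closed tour from a port $u$ to the cyclically next port $v$. It \textbf{serves} the terminals strictly between $u$ and $v$. In addition, it serves $u$ if $u\in X^-$, and it serves $v$ if $v\in X^+$. In this way, every terminal is served by exactly one piece. One piece passes through $r$, where nothing happens.

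\begin{lemma}\label{lem:pieces}
Every piece can be traversed and served in either direction, with all loads in $[0,k]$, according to the following rule:
\begin{itemize}
\item At a port in $X^+$, the vehicle enters the piece empty or leaves it full.
\item At a port in $X^-$, the vehicle enters the piece full or leaves it empty.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the piece from $v_i$ to $v_j$ in the direction of the tour. If $v_i\in X^+$, the vehicle enters empty, and $\ell_i=0$. If $v_i\in X^-$, it enters full and serves $v_i$, and $\ell_i=k-1$. In both cases, it carries $\ell_i$ items on $e_i$. By (\ref{eq:wrap}) and $\ell_{2n}=\ell_0$, its load agrees with (\ref{eq:loads}) on all further edges of the piece. So it reaches $v_j$ with $\ell_{j-1}$ items. If $v_j\in X^-$, this number is $0$. If $v_j\in X^+$, it is $k-1$, and serving $v_j$ fills the vehicle.

At each port, the entering and the leaving load in the rule sum to $k$. Therefore, Lemma~\ref{lem:reverse} gives the claim for the opposite direction.
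\end{proof}

\subsection{Reconnecting the pieces}
\label{sec:reconnect}

Throughout this subsection, we fix an offset with $X\ne\emptyset$.

\begin{definition}\label{def:connector}
A \textbf{connector} is a multiset $H$ of arcs between distinct points of $X\cup\{r\}$ such that exactly one arc enters $r$, exactly one arc leaves $r$, and
\begin{equation}\label{eq:degrees}
  \mathrm{outdeg}_H(v)-\mathrm{indeg}_H(v)=2\sigma(v)\qquad(v\in X).
\end{equation}
Its cost $c(H)$ is the total length of its arcs.
\end{definition}

Connectors are the integral solutions of the following uncapacitated minimum-cost flow problem. Split $r$ into a source $r^+$ with supply $1$ and a sink $r^-$ with demand $1$. Give each $v\in X$ the supply $2\sigma(v)$. Allow all arcs within $X$, from $r^+$ to $X$, and from $X$ to $r^-$. The supplies are integral, so a cheapest connector costs no more than any fractional solution.

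\begin{lemma}\label{lem:assemble}
Given a connector $H$, we can find a route of cost at most $C+c(H)$.
\end{lemma}

\begin{proof}
Let $G$ be the undirected multigraph on $X\cup\{r\}$ with one edge for each piece and one edge for each arc of $H$. The pieces form a cycle through $X$, and $H$ joins $r$ to $X$. Hence $G$ is connected.

We color the two ends of each edge separately. An end of a piece is blue at a port in $X^+$ and red at a port in $X^-$. The head of an arc of $H$ is blue, and its tail is red. Let the vehicle traverse pieces as in Lemma~\ref{lem:pieces}. Let it traverse an arc of $H$ either forwards while full or backwards while empty. Then every edge of $G$ can be used in both directions, and the load at an end depends only on the color:
\begin{center}
\begin{tabular}{lcc}
\toprule
 & blue end & red end\\
\midrule
departing from a vertex & empty & full\\
arriving at a vertex & full & empty\\
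\bottomrule
\end{tabular}
\end{center}
Thus, a vehicle that arrives through an end of one color has the correct load to depart through any end of the other color.

At $v\in X$, there are two ends of pieces. So the number of blue ends minus the number of red ends is $2\sigma(v)+\mathrm{indeg}_H(v)-\mathrm{outdeg}_H(v)=0$. At $r$, there is one end of each color. We can therefore pair the blue ends with the red ends at every vertex. This partitions the edges of $G$ into closed trails.

We merge these trails by the exchange argument for alternating Euler tours \cite{Kotzig68}. If there is more than one trail, then two of them share a vertex because $G$ is connected. Take one pair of each of the two trails at this vertex, and exchange their red ends. This opens both trails and joins them into a single closed trail. All pairs still consist of a blue and a red end. Repeating the exchange leaves one closed trail that contains every edge of $G$ exactly once.

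Let the vehicle depart empty from $r$ through the blue end and follow this trail. By the table, its load is correct at the beginning of every edge. So it serves every terminal exactly once, its load stays in $[0,k]$, and it returns to $r$ after a walk of length $C+c(H)$. The order of service satisfies (\ref{eq:feasible}). By the triangle inequality, this route costs at most the length of the walk.
\end{proof}

It remains to find a cheap connector. The next lemma shows that a spanning flow already pays for the detour through $r$.

\begin{lemma}\label{lem:connector}
If $z$ is a spanning flow with $\partial z=2\sigma$, then there is a connector of cost at most $c(z)$.
\end{lemma}

\begin{proof}
Consider any set $Y$ with $r\in Y\subseteq M\setminus X$. As $\partial z$ vanishes on $Y$, we have $z^{\mathrm{out}}(Y)=z^{\mathrm{in}}(Y)$. As $z$ is spanning and $\emptyset\ne X\subseteq T$, both values are at least $1$. By the max-flow min-cut theorem, there is a flow $z_1\le z$ that is a convex combination of paths from $r$ to $X$.

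Let $z':=z-z_1$. For every $Y$ as above, $z_1^{\mathrm{out}}(Y)-z_1^{\mathrm{in}}(Y)=1$, and therefore
\[
  (z')^{\mathrm{in}}(Y)=(z')^{\mathrm{out}}(Y)+1\ge1 .
\]
Applying the theorem again, we obtain a flow $z_2\le z'$ that is a convex combination of paths from $X$ to $r$.

The remainder $z_3:=z-z_1-z_2$ satisfies $\partial z_3(v)=0$ for all $v\notin X$, including $v=r$. So it decomposes into cycles and paths with both endpoints in $X$. We discard the cycles and replace each path of $z_1$, $z_2$ and $z_3$ by the arc from its first to its last point. This neither increases the cost nor changes the net outflow at any point. Exactly one unit now leaves $r$, and exactly one unit enters it. We have found a fractional solution of the flow problem following Definition~\ref{def:connector}, and the claim follows by integrality.
\end{proof}

\begin{lemma}\label{lem:offset-cost}
For every preemptive route $W$, there is a connector of cost at most
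\[
  c(W)+\sum_{i=0}^{2n}\frac{|k-1-2\ell_i|}{k}\,c(e_i).
\]
\end{lemma}

\begin{proof}
Let $y$ be the flow that sends $\frac{k-1-2\ell_i}{k}$ along $e_i$ for each $i$. Its cost is the sum in the statement. We have $\partial y(r)=0$ because $\ell_0=\ell_{2n}$. For a terminal $v_i$, equation (\ref{eq:wrap}) gives
\[
  \partial y(v_i)=-\frac2k(\ell_i-\ell_{i-1})=2\sigma(v_i)-\frac2k\,b(v_i).
\]
With $z_W$ from Lemma~\ref{lem:flow}, the flow $z_W+y$ is spanning and satisfies $\partial(z_W+y)=2\sigma$. Now we apply Lemma~\ref{lem:connector}.
\end{proof}

\subsection{Proving Theorem~\ref{thm:main} and Theorem~\ref{thm:gap}}
\label{sec:proofs}

We first average over the offsets for an arbitrary initial tour.

\begin{theorem}\label{thm:given-tour}
Given a tour of length $C$, Steps 2 and 3 of Algorithm~\ref{alg:main} take $\mathcal O(n^3)$ time and return a route of cost at most
\begin{equation}\label{eq:final}
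  \left(1+\frac{\lfloor k^2/2\rfloor}{k^2}\right)C+\PRE\ \le\ \frac32\,C+\PRE .
\end{equation}
\end{theorem}

\begin{proof}
For every offset $\theta$, the route $R_\theta$ costs at most
\[
  C+\PRE+\sum_{i=0}^{2n}\frac{|k-1-2\ell_i|}{k}\,c(e_i).
\]
Without ports, this follows from Lemma~\ref{lem:no-ports}. With ports, it follows from Lemmas~\ref{lem:assemble} and~\ref{lem:offset-cost} by taking the infimum over $W$.

If $\theta$ is uniformly distributed, then each $\ell_i$ is uniformly distributed on $\{0,\dots,k-1\}$. The expected coefficient of $c(e_i)$ in the sum is therefore
\[
  \frac1{k^2}\sum_{j=0}^{k-1}|k-1-2j|=\frac{\lfloor k^2/2\rfloor}{k^2}.
\]
The cheapest route costs no more than the average, which proves (\ref{eq:final}).

For the running time, consider an offset with $p$ ports. Its flow problem has $p+2$ nodes and total supply $p+1$. Successive shortest paths solve it in $\mathcal O(p^3)$ time. By shortcutting the paths of a flow decomposition, we may assume that the connector has $\mathcal O(p)$ arcs; on a path from $r^+$ to $r^-$ we keep one inner vertex. The trails can then be merged in $\mathcal O(p^2)$ time. All other work takes $\mathcal O(n)$ time per offset. There are $k\le n$ offsets, and their numbers of ports sum to $2n$. This gives $\mathcal O(n^3)$ in total.
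\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (\ref{eq:lower_bound}), the tour from Step 1 has length $C\le\beta\, C_{TSP}\le\beta\cdot\PRE$. We insert this into (\ref{eq:final}).
\end{proof}

For $\beta=1$, Theorem~\ref{thm:main} already gives $\OPT\le\frac52\PRE$. We can do better by taking the tour from the preemptive route itself. Then the two flows in the proof of Lemma~\ref{lem:offset-cost} run along the same walk and partly cancel.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The lower bounds follow from Theorem~\ref{thm:example} for $m\to\infty$.

For the upper bounds, let $W$ be a preemptive route with loads $q_a$. Number the terminals $v_1,\dots,v_{2n}$ in the order of their first visits. These visits divide $W$ into walks $W_0,\dots,W_{2n}$, where $W_i$ leads from $v_i$ to $v_{i+1}$. The resulting tour has length $C\le c(W)$. For an offset $\theta$ and a step $a$ of $W_i$, define
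\[
  h_a:=\frac{2q_a-2\ell_i-1}{k}.
\]
Send $h_a$ along each step $a$. By (\ref{eq:conservation}), the terms $q_a$ contribute $\frac2kb$ to the net outflow. The number $\ell_i$ is constant along $W_i$, so by (\ref{eq:wrap}) these terms contribute $2\sigma-\frac2kb$. The constant term contributes nothing. Hence the net outflow is $2\sigma$.

Next, let $\varphi\colon[0,2]\to\mathbb R$ be convex and non-decreasing. For a uniformly distributed offset, $\mathbb E\,\varphi(|h_a|)=F(q_a)$, where
\[
  F(q):=\frac1k\sum_{j=0}^{k-1}\varphi\left(\frac{|2q-2j-1|}{k}\right).
\]
The function $F$ is convex on $[0,k]$, and $F(0)=F(k)$. Applying Jensen's inequality on the intervals $[\frac{2j}{k},\frac{2j+2}{k}]$, we get
\begin{equation}\label{eq:jensen}
  \mathbb E\,\varphi(|h_a|)\le F(0)=\frac1k\sum_{j=0}^{k-1}\varphi\left(\frac{2j+1}{k}\right)\le\frac12\int_0^2\varphi(t)\,dt .
\end{equation}

\textbf{Case 1.} The root is prescribed. Set $m_a:=\max\{1,|h_a|\}$. Send $\frac{m_a+h_a}{2}$ along each step $a$ and $\frac{m_a-h_a}{2}$ in the opposite direction. The net outflow is still $2\sigma$, and the flow is spanning because $m_a\ge1$. If there are ports, Lemmas~\ref{lem:connector} and~\ref{lem:assemble} yield
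\[
  \OPT\le c(W)+\sum_a m_a\,c(a).
\]
If there are none, the same inequality follows from Lemma~\ref{lem:no-ports}. For $\varphi(t)=\max\{1,t\}$, inequality (\ref{eq:jensen}) reads $\mathbb E\,m_a\le\frac54$. Thus $\OPT\le\frac94c(W)$.

\textbf{Case 2.} The start is free. Here $r$ is placed where $W$ starts. Suppose that there are ports. The flow given by the amounts $h_a$ decomposes into cycles and paths from $X^+$ to $X^-$. By shortcutting and integrality, there is a multiset $H$ of arcs within $X$ that satisfies (\ref{eq:degrees}) and costs at most $\sum_a|h_a|\,c(a)$. We apply the proof of Lemma~\ref{lem:assemble} without the vertex $r$, and let the empty vehicle depart through any blue end. This gives a route with a free start of cost at most
\[
  c(W)+\sum_a|h_a|\,c(a).
\]
Without ports, Lemma~\ref{lem:no-ports} gives such a route as well. For $\varphi(t)=t$, inequality (\ref{eq:jensen}) reads $\mathbb E|h_a|\le1$. So some offset yields a cost of at most $2c(W)$.

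In both cases, we finish by taking the infimum over $W$.
\end{proof}

Table~\ref{tab:factors} compares the two results with the earlier bounds.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
 & Approximation factor & Upper bound on $\OPT/\PRE$\\
\midrule
Chalasani and Motwani \cite{CM99} & $9.5$ & \\
Anily and Bramel \cite{AB99} & $7-3/k$ & \\
Charikar et al.\ \cite{CKR01} & $5$ & $4$\\
Theorems~\ref{thm:main} and~\ref{thm:gap} & $3.25$ & $2.25$\\
\bottomrule
\end{tabular}
\caption{Bounds for the \textsc{$k$-Delivery TSP} in general metrics with arbitrary capacity.}
\label{tab:factors}
\end{table}

\subsection{Tightness of the Tour Coefficient}
\label{sec:tight}

We show that the coefficient $\frac32$ in Theorem~\ref{thm:given-tour} cannot be lowered, even if we allow a larger constant in front of $\PRE$.

Let $k\ge4$ be even. Consider a cycle with unit edge lengths whose vertices are the residues modulo $k$. Place the root at $0$, and place $k$ pickup points and $k$ delivery points at every vertex. Going around once and alternating between pickups and deliveries shows $\OPT\le k$.

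Let the initial tour first visit the pickup points, at positions $1,2,\dots,k^2$ modulo $k$. Let it then visit the delivery points, at positions $\frac k2-j$ modulo $k$ for $j=0,\dots,k^2-1$. Its length is $C=2k^2+\mathcal O(k)$.

For every offset $\theta$, there are $k$ ports in $X^+$, all at position $-\theta$, and $k$ ports in $X^-$, all at the opposite position $\frac k2-\theta$. Of the $2k$ pieces, $k-1$ serve $k$ pickup points each and $k-1$ serve $k$ delivery points each. Call these pieces pure. Serving a pure piece takes length $k-1$, and its first and last terminal are within distance $1$ of the position of its ports.

The route $R_\theta$ serves the pieces one after another. At least $2k-5$ pairs of consecutive pieces consist of two pure ones. By (\ref{eq:feasible}), these two are of opposite type, so moving from one to the other costs at least $\frac k2-2$. Hence every $R_\theta$ costs at least
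\[
  (2k-2)(k-1)+(2k-5)\left(\frac k2-2\right)=3k^2-\mathcal O(k)=\left(\frac32-o(1)\right)C,
\]
while $\PRE=o(C)$. The initial tour in this example is far from optimal. So the example does not show that Algorithm~\ref{alg:main} attains the ratio $\frac{13}{4}$.

\section{Conclusion}
\label{sec:conclusion}

We have reduced the approximation factor for the \textsc{$k$-Delivery TSP} from $5$ to $\frac{13}{4}$, and the bound on the benefit of preemption from $4$ to $\frac94$. Reversing pieces lets the vehicle use its full capacity while traversing the initial tour only once. Accounting for the ports edge by edge, as in \cite{FHS23}, limits the remaining surcharge to half the tour length. Apart from the initial tour, the algorithm needs only minimum-cost flows and an Euler tour.

We have not determined the best possible constants. The supremum of $\OPT/\PRE$ remains between $\frac32$ and $\frac94$. It is also open whether the factor $1+\beta$ of tour partitioning, or even the factor $2$ known for capacitated vehicle routing, extends to arbitrary pickup points. By Section~\ref{sec:tight}, a smaller coefficient for the tour length would have to come from a different split or from further properties of the initial tour.

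\end{document}
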